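# The Cores of Arbitrary Games with Overlapping Coalitions

Claude

*Autonomous unpublished manuscript*

## Abstract

In an overlapping coalition formation (OCF) game, agents split their resources among several coalitions. Chalkiadakis, Elkind, Markakis, Polukarov and Jennings characterized the conservative core of such a game when its characteristic function is monotone, continuous, bounded and $U$-finite. We show that none of these hypotheses is needed. Our characterization holds for every characteristic function and a broad class of reactions to deviation, and it determines exactly how much the deviators can gain. It gives a finite linear description and a balancedness criterion for each of the conservative, refined and optimistic cores of a coalition structure. We then prove an analogue of Shapley's theorem on convex games for the optimistic core, the smallest of the three. If the superadditive cover is supermodular, every optimal coalition structure can be stabilized by an explicit payoff rule, even when there are no supporting prices. Finally, we show that non-emptiness of the refined and optimistic cores is not determined by the superadditive cover, and is NP-hard to decide for two agents with unary weights.

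## 1. Introduction

An agent who takes part in several projects is paid separately by each of them, and each project can pay only its own members. Chalkiadakis, Elkind, Markakis, Polukarov and Jennings (2010) modeled this situation by *OCF-games*. They defined three cores, according to what deviators may still collect from projects shared with non-deviators. Under the *conservative core* (c-core) they collect nothing. Under the *refined core* (r-core) they keep their payoffs from projects they leave untouched. Under the *optimistic core* (o-core) they collect whatever remains once the non-deviators have been paid as before.

The main theorem of that paper says that an outcome is in the c-core if and only if every set of agents is paid at least what it can produce alone. This is not a tautology: a group whose total payoff would rise may be unable to pass the gain to all its members. The proof uses compactness, and assumes that the characteristic function is monotone, continuous, bounded and $U$-finite. The last condition says that a bounded number of coalitions always suffices. Zick, Markakis and Elkind (2014) extended the theorem to other reactions to deviation, in a model where optimal coalition structures are assumed to exist.

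We first remove all hypotheses on the game (Theorem 1). This yields a finite system of linear inequalities for each of the three cores of a given coalition structure (Theorem 2), and a corresponding Bondareva–Shapley theorem (Theorem 3). For the o-core we let a project pay an agent who has just left it, as in the arbitration framework of Zick et al. This agrees with the original definition for all lower semicontinuous games. Without this convention the characterization can fail for discontinuous games (Section 5.3).

For the c-core, these results also give an exact criterion for a *game* to have a stable outcome. One would like the same for the two smaller cores, and we give a positive and a negative answer. If the superadditive cover of the game is supermodular, then all three cores are non-empty exactly when the optimal welfare is attained (Theorem 4). In general, however, no criterion can depend on the superadditive cover alone (Example 4). Moreover, no criterion can be checked in polynomial time unless P = NP, even for two agents (Theorem 5).

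## 2. Preliminaries

Let $N=\{1,\dots,n\}$. We write $e^S$ for the indicator vector of $S\subseteq N$, and $\mathbf 1=e^N$. For $c\in\mathbb R^n$, let $c(S)=\sum_{i\in S}c_i$, and let $c_S$ be the vector that agrees with $c$ on $S$ and is zero elsewhere. A function $f$ on $[0,1]^n$ is *superadditive* if $f(a+b)\ge f(a)+f(b)$ whenever $a+b\le\mathbf 1$. It is *supermodular* if $f(a\vee b)+f(a\wedge b)\ge f(a)+f(b)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

The *core* of a classic game $u:2^N\to\mathbb R$ consists of the vectors $p$ with $p(N)=u(N)$ and $p(S)\ge u(S)$ for all $S$. It is non-empty if and only if $u$ is *balanced*, that is, $\sum_S\lambda_Su(S)\le u(N)$ whenever $\lambda\ge0$ and $\sum_S\lambda_Se^S=\mathbf 1$ (Bondareva, 1963; Shapley, 1967).

A *pot* on a set $S$ is an amount $b_\ell\ge0$ together with a non-empty set $E_\ell\subseteq S$ of eligible agents. To *divide* it is to split $b_\ell$ into non-negative shares for the members of $E_\ell$. Given finitely many pots, put $b(U)=\sum_{\ell:E_\ell\subseteq U}b_\ell$. We use the following form of the supply–demand theorem.

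**Lemma 1** (Gale, 1957). *Let $d\in\mathbb R^S_+$ satisfy $b(U)\le d(U)$ for all $U\subseteq S$, with equality for $U=S$. Then the pots can be divided so that each $i\in S$ receives exactly $d_i$.*

*Proof.* Join a source to pot $\ell$ with capacity $b_\ell$, each pot to its eligible agents with infinite capacity, and agent $i$ to a sink with capacity $d_i$. A finite cut that has the agents $U$ on the source side has capacity at least $b(S)-b(U)+d(U)\ge b(S)$. Hence there is a flow of value $b(S)=d(S)$, and it saturates all source and sink arcs. □

## 3. Related Work

Besides the characterization above, Chalkiadakis et al. (2010) proved a balancedness theorem and a convexity theorem for the c-core, under the same four hypotheses. They left characterizations of the other two cores, and the complexity of deciding their non-emptiness, for future work.

The closest later work is that of Zick and Elkind (2011) and Zick, Markakis and Elkind (2012, 2014). They introduced arbitration functions, and the form of inequality (1) below is theirs. They related the c-core to the core of a classic game, characterized by LP duality the coalition structures that can be stabilized in the r-core, and gave sufficient conditions of convexity type for these two cores. The 2014 paper works with the *efficient coalition structure property*, which requires every resource vector to admit an optimal coalition structure. For the c-core and the r-core, our Section 5 removes this assumption and adds the exact value of the gain. For the o-core, we know of no earlier finite linear description or balancedness criterion.

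The existence results known to us for the o-core rest on linear prices, in the tradition of Owen (1975) and Aubin (1981). The main example is the class of linear bottleneck games (Zick, Chalkiadakis, Elkind, & Markakis, 2019). Convex fuzzy games, which are supermodular and also convex in each coordinate, likewise have supporting linear prices (Branzei, Dimitrov, & Tijs, 2003). Theorem 4 includes all games with such prices, and also games with no supporting prices, linear or not.

Zick et al. (2019) also give pseudopolynomial algorithms for games with pairwise interactions along a tree. These test a given outcome or stabilize a given coalition structure. Theorem 5 shows that choosing the structure is hard even when the tree is a single edge.

## 4. The Model

An *OCF-game* is a function $v:[0,1]^n\to\mathbb R$ with $v(0)=0$. We assume nothing else about $v$. A *coalition structure* is a finite list $CS=(r^1,\dots,r^k)$ of non-zero vectors in $[0,1]^n$ with $\sum_jr^j\le\mathbf 1$. Its value is $v(CS)=\sum_jv(r^j)$. We write $K=\{1,\dots,k\}$ and $r(L)=\sum_{j\in L}r^j$.

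The *superadditive cover* $v^*(c)\in[0,\infty]$ is the supremum of the values of structures that use at most $c$. We abbreviate $v^*(e^S)$ to $v^*(S)$, and call $CS$ *optimal* if $v(CS)=v^*(N)$.

A *division* for $CS$ is a list $x=(x^1,\dots,x^k)$ of non-negative vectors such that $x^j$ is supported on $\operatorname{supp}(r^j)$ and $x^j(N)=v(r^j)$. Put $p_i=\sum_jx_i^j$ and $x(S,L)=\sum_{j\in L}x^j(S)$. The pair $(CS,x)$ is an *outcome* if $p_i\ge v^*(\{i\})$ for all $i$.

For non-empty $S$, let $K_S$ be the set of indices $j$ with $\operatorname{supp}(r^j)\not\subseteq S$.

**Definition 1.** A *move* of $S$ consists of

- vectors $s^j\in[0,1]^n$, $j\in K_S$, each agreeing with $r^j$ outside $S$, and
- a list $D$ of coalitions of non-negative value supported in $S$,

such that no agent contributes more than 1 in total. The agents *eligible* at $j\in K_S$ are those in $E_j=S\cap(\operatorname{supp}(r^j)\cup\operatorname{supp}(s^j))$.

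**Definition 2.** An *arbitration function* $\mathcal A$ specifies, for each outcome, set $S$ and move of $S$, amounts $\alpha_j\ge0$ for $j\in K_S$, with $\alpha_j=0$ if $E_j=\emptyset$. A *deviation* is a move together with a division of each $\alpha_j$ among $E_j$ and a division for $D$. It is *profitable* if every $i\in S$ receives more than $p_i$. The *$\mathcal A$-core* consists of the outcomes with no profitable deviation. We write
$$\mathcal A^*(S)=\sup\Big\{v(D)+\sum_{j\in K_S}\alpha_j\Big\},$$
where the supremum is over all moves of $S$.

The c-core, r-core and o-core correspond respectively to
$$\alpha_j=0,\qquad \alpha_j=\begin{cases}x^j(S)&\text{if }s^j=r^j,\\0&\text{otherwise,}\end{cases}\qquad \alpha_j=\max\{v(s^j)-x^j(N\setminus S),\,0\}.$$
These amounts increase from left to right, so o-core $\subseteq$ r-core $\subseteq$ c-core.

Given a move of $S$ and a non-empty $T\subseteq S$, its *restriction* to $T$ is the following move. For $j\in K_S$, the members of $T$ contribute as in $s^j$ and all other agents as in $r^j$. From each $j\in K_T\setminus K_S$, the members of $T$ withdraw completely. They form those coalitions of $D$ that are supported in $T$.

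**Definition 3.** An arbitration function is *consistent* if restricting a move to $T$ does not decrease $\alpha_j$ for any $j\in K_S$ with $E_j\subseteq T$.

If $E_j\subseteq T$, then the restriction changes neither $s^j$ nor $E_j$, and $x^j(S)=x^j(T)$. Hence the three functions above are consistent.

Several examples will be *task games*. Here each agent has a weight, in whose units his contributions are measured, and each task has a requirement vector and a utility. A coalition earns the largest utility of a task whose requirements it meets, or 0 if there is none.

## 5. Core Characterization

### 5.1 Arbitrary Games

The theorem is most conveniently stated for arbitrary payoff targets.

**Theorem 1.** *Let $v$ be any OCF-game, $\mathcal A$ a consistent arbitration function, $(CS,x)$ an outcome, and $q\in\mathbb R^n_+$. There is a deviation in which every deviator $i$ receives more than $q_i$ if and only if $\mathcal A^*(S)>q(S)$ for some non-empty $S$. In particular, $(CS,x)$ is in the $\mathcal A$-core if and only if*
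$$p(S)\ge\mathcal A^*(S)\qquad\text{for all non-empty }S\subseteq N.\tag{1}$$
*If it is not in the $\mathcal A$-core, then the supremum over all deviations of the smallest gain of a deviator equals*
$$\max_{S\neq\emptyset}\frac{\mathcal A^*(S)-p(S)}{|S|}.$$

Earlier proofs optimize over deviations and then shift payoffs along paths. We instead fix one move and optimize over its finitely many subsets of agents, so no limit is taken. Choosing a set of largest average surplus is a familiar device; see Dutta and Ray (1989).

**Lemma 2.** *Suppose that pots on $S$ satisfy $b(S)>q(S)$, where $q\ge0$. Then there are a non-empty $T\subseteq S$ and a division of the pots with $E_\ell\subseteq T$ that gives every $i\in T$ more than $q_i$.*

*Proof.* Let $T$ maximize $(b(T)-q(T))/|T|$ over the non-empty subsets of $S$, and let $\gamma>0$ be the maximum. Put $d_i=q_i+\gamma$. Then $b(U)\le d(U)$ for all $U\subseteq T$, with equality for $U=T$. Apply Lemma 1 on $T$. □

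*Proof of Theorem 1.* A deviation of $S$ distributes at most $\mathcal A^*(S)$, which gives the "only if" direction.

Conversely, let $\mathcal A^*(S)>q(S)$. Whether or not this supremum is finite or attained, some move has $v(D)+\sum_j\alpha_j>q(S)$. Form a pot $(v(t),\operatorname{supp}(t))$ for each $t\in D$, and a pot $(\alpha_j,E_j)$ for each $j\in K_S$ with $E_j\ne\emptyset$. Let $T$ be given by Lemma 2, and restrict the move to $T$.

Every pot whose eligible set lies in $T$ is still available to the same agents. For the coalitions of $D$ this holds by construction, and for the other pots it holds by consistency. Divide these pots as in Lemma 2, and divide any further amounts arbitrarily. Every $i\in T$ then receives more than $q_i$.

Taking $q=p$ gives (1). Taking $q=p+\varepsilon\mathbf 1$ for each $\varepsilon\ge0$ gives the last statement. □

**Remark 1.** Zick et al. allow only moves with $s^j\le r^j$. Restriction preserves this property, so Theorem 1 also holds in their model. Chalkiadakis et al. do not explicitly require the $x^j$ to be non-negative. For the c-core this makes no difference to Theorem 1, since the proof uses only $p\ge0$, which follows from individual rationality.

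### 5.2 Linear Descriptions of the Three Cores

There are infinitely many moves, but they give rise to only finitely many constraints on $x$. For $L\subseteq K_S$, put
$$h(S,L)=\sup\Big\{v(D)+\sum_{j\in L}v(s^j)\Big\},$$
where the supremum is over all moves of $S$. This quantity depends on $CS$ but not on $x$.

**Theorem 2.** *In any OCF-game, let $x$ be a division for $CS$. Then $(CS,x)$ is in the c-core, the r-core or the o-core if and only if the corresponding inequality below holds for all non-empty $S\subseteq N$ and all $L\subseteq K_S$:*
$$p(S)\ge v^*(S),\tag{c}$$
$$p(S)-x(S,L)\ge v^*\big(e^S-r(L)_S\big),\tag{r}$$
$$p(S)+x(N\setminus S,L)\ge h(S,L).\tag{o}$$

*Proof.* In each system, the inequalities with $S=\{i\}$ and $L=\emptyset$ express individual rationality. So we may assume that $(CS,x)$ is an outcome, and by Theorem 1 it remains to compute $\mathcal A^*(S)$.

In the conservative case, $\mathcal A^*(S)=v^*(S)$.

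In the refined case, a move that leaves exactly the coalitions in $L$ unchanged yields at most $x(S,L)+v^*(e^S-r(L)_S)$. For every $L$, the deviators can approach or exceed this amount by keeping $L$ and withdrawing from all other coalitions. Hence $\mathcal A^*(S)$ is the maximum of this expression over $L$.

In the optimistic case, for each move,
$$\sum_{j\in K_S}\alpha_j=\max_{L\subseteq K_S}\sum_{j\in L}\big(v(s^j)-x^j(N\setminus S)\big).$$
Exchanging this maximum with the supremum over moves gives $\mathcal A^*(S)=\max_L\,[h(S,L)-x(N\setminus S,L)]$. □

System (c) is Theorem 1 of Chalkiadakis et al. with all four hypotheses removed. Taking $S=N$ shows that the coalition structure of any c-stable outcome is optimal. We also obtain an exact existence criterion.

**Corollary 1.** *The c-core of an arbitrary OCF-game is non-empty if and only if an optimal coalition structure exists and the classic game $S\mapsto v^*(S)$ is balanced. In that case every optimal structure supports every vector in the core of this classic game.*

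*Proof.* Necessity follows from (c). Conversely, let $CS$ be optimal and let $p$ be in the classic core, so that $p\ge0$. By optimality, $v(r^j)\ge0$ for all $j$. The pots $(v(r^j),\operatorname{supp}(r^j))$ satisfy $b(U)\le v^*(U)\le p(U)$, with equality throughout for $U=N$. Lemma 1 gives a division with payoff vector $p$, and (c) holds. □

**Example 1.** Even a polynomial game can lack the efficient coalition structure property. Let $v(r_1,r_2)=r_1-r_1^2/2+r_1r_2$. Then $v^*(\{2\})=0$, while $v^*(\{1\})=1$ is not attained. If $a$ is the largest contribution of agent 1 in a structure, its value is at most $1-a^2/2+a\le3/2=v(1,1)$. So the c-core payoff vectors are exactly those with $1\le p_1\le3/2$ and $p_2=3/2-p_1$.

### 5.3 Comparison with the Original Definitions

Chalkiadakis et al. define the c-core as we do, but restrict the other deviations in two ways. In a refined deviation, each deviator keeps his own share of an unchanged coalition, so these shares cannot be pooled. In an optimistic deviation, $\alpha_j$ can be paid only to members of $S\cap\operatorname{supp}(s^j)$. As in their examples, we impose no rationality condition on the non-deviators after a deviation.

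**Proposition 1.** *The first restriction never changes the r-core. The second does not change the o-core if $v$ is lower semicontinuous.*

*Proof.* Suppose that (r) fails at $(S,L)$, and put $q_i=p_i-\sum_{j\in L}x_i^j\ge0$. Some list $D$ of coalitions of positive value uses at most $e^S-r(L)_S$ and has $v(D)>q(S)$. Apply Lemma 2 to its coalitions. The members of the resulting set $T$ keep their contributions to $L$ and their own shares there, withdraw from everything else, and form the coalitions of $D$ supported in $T$. Each of them gains, and no shares are pooled.

For the second claim, take a profitable optimistic deviation and delete the coalitions of value zero from $D$. Multiply all contributions of the deviators by $1-\eta$, and let each deviator add $\eta/k$ to each $s^j$. Now $S\subseteq\operatorname{supp}(s^j)$ for every $j\in K_S$. Given $\delta>0$, lower semicontinuity shows that for small $\eta>0$ each positive pot retains at least a fraction $1-\delta$ of its amount. Divide these pots in the original proportions and the others arbitrarily. For small $\delta$, the deviation is still profitable. □

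Under the second restriction, some regularity really is necessary.

**Example 2.** Take three agents of weight 1, and tasks with requirements $(0,1,\frac23)$, $(1,0,\frac13)$, $(0,1,0)$ and utilities $2,2,1$. Let $r^1$ and $r^2$ be the first two requirement vectors, with $x^1=(0,2,0)$ and $x^2=(0,0,2)$. This structure is optimal.

Coalition 1 pays deviators nothing unless agent 2 is among them, and coalition 2 pays them nothing unless agent 3 is. It follows that $\mathcal A^*(S)\le p(S)$ for all $S\ne\{1,2\}$. The set $\{1,2\}$ can exceed its payoff of 2 in only one way. Agent 1 puts all his weight into coalition 1, which then performs the second task, while agent 2 performs the third task alone. This yields 3, so (o) fails. But if agent 2 cannot be paid by the coalition he has left, he receives only 1. The outcome is therefore in the o-core as originally defined.

The restrictions can only enlarge the cores, so the existence results below hold under either convention.

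### 5.4 Balancedness

Each inequality of Theorem 2 has the form $\sum_{(i,j)\in F_a}x_i^j\ge h_a$, where $a=(S,L)$ and $h_a$ is its right-hand side. The set $F_a\subseteq N\times K$ equals

- $S\times K$ for the c-core,
- $S\times(K\setminus L)$ for the r-core,
- $(S\times K)\cup(N\times L)$ for the o-core.

**Theorem 3.** *Fix one of the three cores of an arbitrary OCF-game, and a structure $CS$ with $v(r^j)\ge0$ for all $j$. There is an $x$ with $(CS,x)$ in this core if and only if all $h_a$ are finite and, for all weights $\lambda_a\ge0$,*
$$\sum_a\lambda_ah_a\ \le\ \sum_{j\in K}v(r^j)\max_{i\in\operatorname{supp}(r^j)}\ \sum_{a:(i,j)\in F_a}\lambda_a.\tag{2}$$

*Proof.* Finiteness is clearly necessary, so assume it. The divisions for $CS$ form a product $X$ of simplices. By Theorem 2, a stable division exists if and only if
$$\max_{x\in X}\min_\lambda\sum_a\lambda_a\Big(\sum_{(i,j)\in F_a}x_i^j-h_a\Big)\ge0,$$
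where $\lambda$ ranges over probability vectors. By the minimax theorem we may exchange the maximum and the minimum. For fixed $\lambda$, the maximum is reached by giving all of $v(r^j)$ to a member $i$ with the largest coefficient. This gives (2), which is homogeneous in $\lambda$. □

## 6. Supermodular OCF-Games Have a Non-Empty Optimistic Core

Shapley (1971) showed that the marginal vectors of a supermodular game lie in its core. We now prove a counterpart for the o-core. It suffices for the game to lie below a suitable supermodular function.

**Definition 4.** A *tight supermodular majorant* of $v$ is a superadditive, supermodular function $f:[0,1]^n\to\mathbb R_+$ with $f\ge v$ and $f(\mathbf 1)=v^*(N)$.

There are two basic cases. If $v^*$ is finite and supermodular, we can take $f=v^*$. If there are prices $\pi\ge0$ with $\pi\cdot r\ge v(r)$ for all $r$ and $\pi(N)=v^*(N)$, that is, if $v^*$ has a non-empty Aubin core, we can take $f(r)=\pi\cdot r$. Write $[i]=\{1,\dots,i\}$.

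**Theorem 4.** *Let $f$ be a tight supermodular majorant of $v$, and let $CS$ be any optimal coalition structure. Put*
$$x_i^j=f\big(\mathbf 1-r^j_{[i-1]}\big)-f\big(\mathbf 1-r^j_{[i]}\big).\tag{3}$$
*Then $(CS,x)$ is in the o-core. Consequently, each of the three cores of such a game is non-empty if and only if the value $v^*(N)$ is attained.*

Thus each coalition is divided by marginal contributions, measured as if all other coalitions were already in place.

*Proof.* Since $f$ is non-negative and superadditive, it is monotone and $f(0)=0$. Also, any list of coalitions that uses at most $c$ has value at most $f(c)$.

Let $r^0=\mathbf 1-r(K)$ be the unused resources, put $K_0=K\cup\{0\}$, and define $x^0$ by (3) as well. For every $P\subseteq K_0$,
$$f(\mathbf 1)=\sum_{j\in K}v(r^j)\le\sum_{j\in K_0}f(r^j)\le f(r(P))+f(\mathbf 1-r(P))\le f(\mathbf 1).$$
Equality holds throughout. Hence $f(r^j)=v(r^j)$ for $j\in K$, $f(r^0)=0$, and
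$$f(\mathbf 1-r(P))=f(\mathbf 1)-f(r(P)).\tag{4}$$
By monotonicity $x^j\ge0$, and $x^j_i=0$ if $r_i^j=0$. By (4), $x^j(N)=f(r^j)$. So $x^0=0$ and $x$ is a division for $CS$.

The set function $g_j(T)=f(\mathbf 1)-f(\mathbf 1-r^j_T)$ is submodular, and $x_i^j=g_j([i])-g_j([i-1])$. For $i\in T$, submodularity gives $x_i^j\le g_j(T\cap[i])-g_j(T\cap[i-1])$. Summing over $i\in T$, we get
$$x^j(T)\le f(\mathbf 1)-f(\mathbf 1-r_T^j).\tag{5}$$
The main step is to extend this bound from one coalition to any set of coalitions.

**Claim 1.** *For all $T\subseteq N$ and $P\subseteq K_0$, we have $x(T,P)\le f(\mathbf 1)-f(\mathbf 1-r(P)_T)$.*

*Proof.* We use induction on $|P|$; the case $P=\emptyset$ is trivial. Let $j\notin P$, and put $a=r(P)$ and $b=r_T^j$. The vectors $\mathbf 1-a_T-b$ and $\mathbf 1-a$ have maximum $\mathbf 1-a_T$ and minimum $\mathbf 1-a-b$. Therefore
$$\begin{aligned}
f(\mathbf 1-a_T)-f(\mathbf 1-a_T-b)&\ge f(\mathbf 1-a)-f(\mathbf 1-a-b)\\
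&\ge\big(f(\mathbf 1)-f(a)\big)-\big(f(\mathbf 1-b)-f(a)\big)\\
&\ge x^j(T).
\end{aligned}$$
The first line is supermodularity, the second uses (4) and superadditivity, and the third is (5). Adding this to the inequality for $P$ gives the inequality for $P\cup\{j\}$. □

Now fix $S$ and $L\subseteq K_S$, and put $T=N\setminus S$ and $P=K_0\setminus L$. In any move of $S$, the coalitions of $D$ and the vectors $s^j$, $j\in L$, together use at most $e^S+r(L)_T=\mathbf 1-r(P)_T$. By Claim 1 and $f(\mathbf 1)=p(N)$,
$$h(S,L)\le f(\mathbf 1-r(P)_T)\le p(N)-x(T,P)=p(S)+x(T,L).$$
This is (o), so Theorem 2 applies. The last statement follows because the three cores are nested and stable outcomes are optimal. □

Theorem 4 applies to games that no price argument can reach, even if each agent may use a non-linear tariff.

**Example 3.** Take two agents of weight 1500, and tasks with requirements $(300,301)$, $(410,410)$, $(501,500)$ and utilities $3,4,5$. A multiset of tasks with multiplicities $(n_3,n_4,n_5)$ and total utility $u$ requires
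$$(100u+10n_4+n_5,\ \ 100u+10n_4+n_3).$$
It is feasible exactly when $u\le14$. A feasible multiset is determined by $(u,n_4)$, and both requirements increase with the lexicographic order of these pairs. So the requirement vectors form a chain $0=c_0<c_1<\cdots$ with non-decreasing utilities $u_t$, and
$$v^*(r)=\sum_{t\ge1}(u_t-u_{t-1})\,\mathbb I[r\ge c_t].$$
Each indicator is supermodular, so the o-core is non-empty by Theorem 4.

Suppose there were non-negative superadditive tariffs with $v(a,b)\le\varphi_1(a)+\varphi_2(b)$ and $\varphi_1(1500)+\varphi_2(1500)=14$. Agent 1 has enough weight for his part of each of the multisets $(5,0,0)$, $(0,1,2)$, $(0,1,2)$. Agent 2 has enough for each of $(0,0,3)$, $(3,0,1)$, $(2,2,0)$. Both triples sum to $(5,2,4)$, whose utility is 43. Hence $43\le3\varphi_1(1500)+3\varphi_2(1500)=42$, a contradiction.

The next two examples rule out two natural weakenings of the hypothesis. First, the convexity notion of Chalkiadakis et al. (their Definition 13) is not enough, even for the r-core.

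**Example 4.** Take two agents of weight 1, and tasks with requirements $(\frac13,\frac13)$, $(\frac23,0)$, $(0,1)$ and utilities $2,3,2$. To make the game continuous, let a task with requirement $t$ yield its utility times $\psi(\min_{i:t_i>0}r_i/t_i)$, where $\psi(z)=\min\{1,\max\{0,10z-9\}\}$. As before, a coalition chooses its best task.

A coalition of positive value holds over 90% of some requirement. So a structure can work on at most three copies of the first task, or on the second task and at most one of the other two. The game is therefore monotone, continuous, bounded and 3-finite, and its only optimal structure is three copies of $(\frac13,\frac13)$, of value 6. The convexity condition of Chalkiadakis et al. holds automatically for two agents whose individual optima are attained.

However, (r) gives $p_1-x_1^j\ge3$ for $j=1,2,3$, so $p_1\ge9/2$. It also gives $p_2\ge2$. Thus the r-core is empty.

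Now take $v^*$ itself as the characteristic function. This game has the same superadditive cover as $v$. The single coalition $(1,1)$ with payoffs $(4,2)$ satisfies (o), since $v^*(\{1\})=3$, $v^*(\{2\})=2$, and $h(S,L)\le6$. Hence non-emptiness of the r-core, or of the o-core, is not determined by the superadditive cover.

Second, supermodularity of $v$ cannot replace that of $v^*$, even for the c-core.

**Example 5.** The function
$$v(r)=\mathbb I[r_1=r_2=1]+\tfrac13\,\mathbb I[r_2,r_3\ge\tfrac13]+\tfrac19\,\mathbb I[r_1,r_3\ge\tfrac19]$$
is supermodular, and each pair of the three agents can earn 1. If some coalition has $r_1=r_2=1$, then all others are worthless and the total is at most $13/9$. Otherwise every coalition has $v(r)\le\frac43r_3$. So $v^*(N)=13/9<3/2$, and (c) cannot hold for all three pairs.

## 7. Computational Aspects of Non-Emptiness

Corollary 1 decides non-emptiness of the c-core without a search for the right optimal structure. In particular, the c-core of a two-agent game is non-empty whenever the optimum is attained. We now show that the other two cores have no comparably simple criterion.

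**Theorem 5.** *Deciding whether the r-core is non-empty, and deciding whether the o-core is non-empty, are NP-hard for task games with two agents and all numbers given in unary. It is even NP-hard to distinguish games with a non-empty o-core from games with an empty r-core.*

*Proof.* We reduce from CLIQUE. Let $H$ be a graph on $\{1,\dots,m\}$, and let $\kappa$, with $3\le\kappa\le m$, be the required clique size.

We encode the vertices by a Sidon set in the style of Erdős and Turán (1941). Put $B=3m^3$ and $\theta_z=B+z+2mz^2\in(B,2B]$. The sum $\theta_y+\theta_z$ determines $y+z\in[2,2m]$ by reduction modulo $2m$. It therefore determines $y^2+z^2$, and hence the multiset $\{y,z\}$.

Call an integer $t$ *bad* if $t=\pm(\theta_y+\theta_z)$ for vertices $y,z$ that are equal or non-adjacent. Let $\beta(t)=1$ if $t$ is bad, and $\beta(t)=0$ otherwise. No number $\theta_y-\theta_z$ is bad, and neither is $\pm(\theta_y+\theta_z)$ for adjacent $y,z$.

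Let $k=2\kappa$ and $M=100kB$. Both agents have weight $W=kM$. There are three kinds of tasks:

- *joint tasks*, with requirement $(M+\theta,M-\theta)$ and utility $2M$, for $\theta\in\{\pm\theta_1,\dots,\pm\theta_m\}$;
- *solo tasks of agent 1*, with requirement $((k-2)M-t,\,0)$ and utility $(k-2)M-t+\beta(t)$, for integers $|t|\le4B$;
- *solo tasks of agent 2*, with requirement $(0,\,(k-1)M+t)$ and utility $(k-1)M+t$, for integers $|t|\le4B$.

All numbers are polynomial in $m$.

*Optimal structures.* Suppose that a structure performs $\nu_0,\nu_1,\nu_2$ tasks of the three kinds. Each non-zero requirement is at least $1-1/(25k)$ times its nominal multiple of $M$. Hence
$$\nu_0+(k-2)\nu_1\le k,\qquad \nu_0+(k-1)\nu_2\le k.$$
As $k\ge6$, we have $\nu_1,\nu_2\le1$. The value of the structure is at most $M$ times the sum of the two left-hand sides, plus $8B+1$. So a value of at least $2W$ forces equality in both constraints. This gives $\nu_1=\nu_2=0$ and $\nu_0=k$.

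The value $2W$ is reached by $\kappa$ joint tasks with parameter $\theta_1$ and $\kappa$ with parameter $-\theta_1$. Moreover, any $k$ joint tasks exhaust all resources. Thus the optimal structures are exactly the lists of $k$ coalitions
$$(a^j,b^j)=(M+\theta^j,\,M-\theta^j),\qquad \theta^j\in\{\pm\theta_1,\dots,\pm\theta_m\},\qquad \sum_j\theta^j=0.$$

*An r-stable outcome yields a clique.* Its structure is optimal, so it has the form above. Inequality (r) with $S=\{2\}$ and $L=\{j\}$ gives $p_2-x_2^j\ge W-b^j$. Summing over $j$ gives $p_2\ge W$, and hence $p_1\le W$.

Inequality (r) with $S=\{1\}$ and $L=\{j,j'\}$ gives
$$p_1-x_1^j-x_1^{j'}\ge W-a^j-a^{j'}+\beta(\theta^j+\theta^{j'}).$$
Summing over all pairs, we get
$$\binom{k-1}{2}(p_1-W)\ge\sum_{j<j'}\beta(\theta^j+\theta^{j'}).$$
So no pair has a bad sum. At least $\kappa$ of the $\theta^j$ have the same sign, and these correspond to distinct, pairwise adjacent vertices.

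*A clique yields an o-stable outcome.* Let the $\theta^j$ be the numbers $\pm\theta_z$ for the $\kappa$ vertices $z$ of the clique. Then no pair has a bad sum. Put $x^j=(a^j,b^j)$, so that $p_1=p_2=W$. We verify (1), which includes individual rationality. For $S=N$ it holds by optimality.

Consider a move of agent 1, and let $L$ be the set of old coalitions that perform a joint task after it. In $j\in L$, agent 2 still contributes $b^j$, so agent 1 must contribute at least $a^j$. He receives $2M-b^j=a^j$ from this coalition. No solo task of agent 2 can be performed, so his only other income comes from at most one solo task of his own.

Put $A=\sum_{j\in L}a^j$. The solo task has an integer requirement $\rho\le W-A$ and pays him at most $\rho+\beta(t)$. His total can therefore exceed $W$ only if $\rho=W-A$ and $t$ is bad. But then $A=2M+t$. This forces $|L|=2$, so $t=\theta^j+\theta^{j'}$ for two distinct indices, which is not bad. Hence $\mathcal A^*(\{1\})\le W$.

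By the same argument, agent 2 never receives more from a joint task than he contributes to it. The same holds for his solo tasks. Hence $\mathcal A^*(\{2\})\le W$, and the outcome is in the o-core. □

The proof is unchanged if contributions must be integers. In that model the entire table of $v$ has polynomial size, so the hardness does not come from a succinct representation.

## 8. Conclusions and Future Work

We have shown that the inequality characterization of the core holds in every OCF-game, and that each of the three cores of a fixed coalition structure is a polytope with a Bondareva–Shapley criterion. At the level of the whole game, the c-core has an exact criterion with no regularity assumptions, whereas non-emptiness of the other two cores is NP-hard already for two agents. A tight supermodular majorant makes every optimal structure stabilizable in all three senses.

Two questions remain. First, our majorant condition is sufficient but not necessary: the game $v^*$ of Example 4 has a non-empty o-core, but a tight supermodular majorant for it would also be one for $v$. It would be useful to find weaker conditions under which the choice of optimal structure does not matter. Second, Theorem 5 uses tasks that distinguish between the two agents' resources. It does not settle the complexity of non-emptiness for the threshold task games of Chalkiadakis et al., in which resources are interchangeable.
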